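\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{Subtree graphs and prime decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the graphs, of any cardinality, that are intersection graphs of
subtrees of a tree, and those that have a simplicial tree-decomposition into
primes. Both problems go back to Halin, and Diestel solved them for countable
graphs.

In particular, a graph is an intersection graph of subtrees if and only if it
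excludes three countable graphs as induced minors and its vertex set is a
countable union of sets to which no induced copy of the comparability graph of
the binary tree is attached. The proof carries the method of envelopes and
slender sets over from tree-decompositions of finite adhesion to
tree-decompositions of complete adhesion.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which infinite graphs can be pasted together, in the shape
of a tree and along cliques, from pieces that no clique separates.

We begin with the case where the pieces are themselves cliques. A graph $G$ is a
\emph{subtree graph} if there are a tree $T$ and non-empty subtrees
$T_v\subseteq T$, one for each $v\in V(G)$, such that distinct vertices $v,w$ are
adjacent exactly when $T_v$ meets $T_w$. By a classical theorem of Buneman
\cite{Buneman}, Gavril \cite{Gavril} and Walter \cite{Walter}, the finite subtree
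graphs are the finite \emph{chordal} graphs, those without induced cycles of
length at least four. Halin \cite{Halin84} showed that this remains true for
graphs without infinite cliques, but fails for countable graphs in general.
Diestel \cite{Diestel88} then characterised the countable subtree graphs among the
chordal ones by two forbidden simplicial minors. To our knowledge, the problem has
since remained open for uncountable graphs. The closest recent work we know of is
by Pitz, Real and Schaut \cite{PRS}, who relax Halin's sufficient condition and
characterise the graphs with a tree-decomposition into \emph{finite} cliques.

Our answer involves three countable graphs. The first two, $H_1$ and $H_2$, are
modelled on Diestel's. Both have the vertices $x$, $s_0,s_1,\dots$ and
$w_0,w_1,\dots$. In both, $\{x,s_0,s_1,\dots\}$ is a clique, $x$ is adjacent to no
$w_i$, and $w_i$ is adjacent to $s_j$ if and only if $j\le i$. The vertices $w_i$
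induce the ray $w_0w_1\dots$ in $H_1$, and a complete graph in $H_2$.

The third graph $B$ is the comparability graph of the binary tree. Its vertices
$v_\sigma$ are indexed by the finite $0$--$1$ sequences, and two of them are
adjacent if one index extends the other. Two vertex sets \emph{touch} if they
intersect or are joined by an edge. An induced copy of $B$ in $G$ is
\emph{attached} to a set $U\subseteq V(G)$ if there are (possibly trivial)
$v_\sigma$--$U$ paths $P_\sigma$ such that $P_\sigma$ and $P_\tau$ do not touch
whenever $\sigma$ and $\tau$ are incomparable. We call $U$ \emph{slender} in $G$
if no induced copy of $B$ is attached to it.

\begin{thm}\label{thm:main}
For every graph $G$, the following are equivalent:
\begin{enumerate}
\item\label{m1} $G$ has a tree-decomposition whose parts are distinct maximal
cliques.
\item\label{m2} $G$ has a tree-decomposition into cliques.
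\item\label{m3} $G$ is a subtree graph.
\item\label{m4} None of $C_4$, $H_1$, $H_2$ is an induced minor of $G$, and $V(G)$
is a countable union of slender sets.
\end{enumerate}
\end{thm}

Finite sets are slender, so the last condition in (\ref{m4}) holds in every
countable graph. It also holds in every graph without an induced copy of $B$. In
general it cannot be replaced by any list of countable forbidden induced minors;
see Example~\ref{ex:tops}.

The implications $(\ref{m1})\Rightarrow(\ref{m2})\Rightarrow(\ref{m3})$ are
immediate, and $(\ref{m3})\Rightarrow(\ref{m4})$ is short. The work lies in
$(\ref{m4})\Rightarrow(\ref{m1})$. Its plan, like the word `slender', comes from
Koloschin, Krill and Pitz \cite{KKP}. They showed that the ends of a connected
graph can be distinguished by a tree-decomposition of finite adhesion precisely
when its vertex set is a countable union of sets whose closures are scattered of
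finite rank, in the spirit of Jung's criterion for normal spanning trees
\cite{Jung}. They build their decomposition in layers. In each remaining component
they wrap the ends that are due next in an \emph{envelope}, a set that captures
these ends and leaves only components with finite neighbourhoods; see also
\cite{KP}.

Here the neighbourhoods have to be cliques, and may be infinite. Ends are then too
coarse, since a single end may contain the entire structure of the graph. We
replace them by brambles, and our main tool, Theorem~\ref{thm:envelope}, says that
every bramble has an envelope made of a sequence of cliques. A rank function
obtained from slenderness tells us which bramble to treat next.

Our second result concerns arbitrary graphs. A graph is \emph{prime} if no clique,
not even the empty one, separates two of its vertices. A \emph{prime decomposition}
of $G$ is a tree-decomposition in which every adhesion set is a clique, every part
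induces a prime graph, and no part is contained in another. These are the
\emph{simplicial tree-decompositions into primes} of \cite{DiestelBook}. Halin
\cite{Halin64} proved that every graph without an infinite clique has one, and
which graphs have one is a central question of the theory of simplicial
decompositions. Diestel \cite{Diestel90,DiestelBook} answered it for countable
graphs. Following him, call two vertices of $G$ \emph{simplicially close} if no
clique avoiding them separates them. Let $G^*$ be the graph on $V(G)$ in which
distinct vertices are adjacent if they are simplicially close.

\begin{thm}\label{thm:prime}
For every graph $G$, the following are equivalent:
\begin{enumerate}
\item\label{p1} $G$ has a prime decomposition.
\item\label{p2} $G^*$ is a subtree graph.
\item\label{p3} Neither $H_1$ nor $H_2$ is an induced minor of $G^*$, and $V(G)$ is
a countable union of sets that are slender in $G^*$.
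\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:prime} in Section~\ref{sec:prime}. Neither proof relies on the
countable case. In Section~\ref{sec:appl} we derive a sufficient condition that
contains Halin's theorem.

We leave two problems open. The first asks for an analogue of the forbidden minor
theorem for normal spanning trees \cite{Pitz}.

\begin{problem}
Find a list of uncountable induced minors whose exclusion can replace the
slenderness condition in Theorem~\ref{thm:main}.
\end{problem}

Halin also considered well-ordered simplicial decompositions, in which each part
meets the union of the earlier ones in a clique that need not lie in a single
earlier part. Our results do not cover these.

\begin{problem}
Which graphs have a well-ordered simplicial decomposition into primes?
\end{problem}

\section{Preliminaries}

\subsection{Connected sets}
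Our notation is that of \cite{DiestelGT}. Graphs are simple and non-empty. A
\emph{clique} is a set of pairwise adjacent vertices, possibly empty or infinite.
A vertex is \emph{complete} to a set if it is adjacent to all its elements. A
\emph{connected set} is a non-empty vertex set inducing a connected subgraph, and
$N(X)$ is the set of vertices outside $X$ with a neighbour in $X$. We often use
the following without comment: a connected set that touches $X$ and avoids $N(X)$
is contained in $X$. A \emph{bramble} \cite{ST} is a non-empty family of pairwise
touching connected sets, called its \emph{members}.

A graph $H$ is an \emph{induced minor} of $G$ if $G$ has disjoint connected
\emph{branch sets}, one for each vertex of $H$, two of which touch exactly when
the corresponding vertices are adjacent. A graph is chordal if and only if it has
no induced $C_4$ minor.

\subsection{Tree-decompositions}
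A \emph{tree-decomposition} of $G$ is a family $(V_t\colon t\in T)$ of vertex sets,
its \emph{parts}, indexed by a tree $T$, such that the sets
$T_v=\{t\colon v\in V_t\}$ are non-empty subtrees and $T_v$ meets $T_w$ for every
edge $vw$. Its \emph{adhesion sets} are the sets $V_t\cap V_{t'}$ with
$tt'\in E(T)$. If all parts are cliques, the subtrees $T_v$ show that $G$ is a
subtree graph.

\subsection{Chordal graphs}

\begin{lemma}\label{lem:chordal}
Let $G$ be chordal and let $K$ be a clique in $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c1} If $X,W$ are connected sets that do not touch, then
$N(X)\cap N(W)$ is a clique.
\item\label{c2} If $P$ is an induced path in $G-K$, then the neighbours on $P$ of
any $s\in K\cap N(P)$ form a subpath, and any two of these subpaths intersect.
\item\label{c3} If $W$ is a connected set avoiding $K$ and $w_1,\dots,w_r\in W$,
then some vertex of $W$ is complete to $K\cap(N(w_1)\cup\dots\cup N(w_r))$.
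\end{enumerate}
\end{lemma}

\begin{proof}
Two non-adjacent vertices in $N(X)\cap N(W)$ would form an induced $C_4$ minor
with $X$ and $W$, which proves \ref{c1}. For \ref{c2}, a gap between two neighbours
of $s$ on $P$ would give an induced cycle of length at least four through $s$. If
the subpaths for $s$ and $s'$ were disjoint, the edge $ss'$ and the segment of $P$
linking them would give such a cycle too. For \ref{c3} we may assume by induction
that $r=2$. Apply \ref{c2} to an induced $w_1$--$w_2$ path in $W$, and note that
pairwise intersecting subpaths of a finite path have a common vertex.
\end{proof}

\section{Necessary conditions}

We shall use the exclusion of $H_1$ and $H_2$ through the following property,
which is a variant of Diestel's notion of accessibility \cite{DiestelBook}:
\begin{equation}\tag{A}\label{A}
\parbox{0.82\textwidth}{\emph{Whenever $X$ and $W$ are connected sets that do not
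touch, some vertex of $W$ is complete to $N(X)\cap N(W)$.}}
\end{equation}

\begin{lemma}\label{lem:A}
A chordal graph satisfies \eqref{A} if and only if neither $H_1$ nor $H_2$ is an
induced minor of it.
\end{lemma}

\begin{proof}
Suppose first that $G$ satisfies \eqref{A} and has an induced $H_1$ or $H_2$ minor
with branch sets $X,S_i,W_i$. The set $W=\bigcup_i W_i$ is connected and does not
touch $X$. Let $X'$ be the component of $G-(W\cup N(W))$ containing $X$, so that
$N(X')\subseteq N(W)$. Every $S_j$ touches both $X'$ and $W$, and hence meets
$N(X')$. By \eqref{A}, a vertex in some $W_i$ is complete to $N(X')$. Then $W_i$
touches $S_{i+1}$, a contradiction.

Conversely, suppose that $X$ and $W$ violate \eqref{A}. Let $S$ be the clique
$N(X)\cap N(W)$, and call $N(w)\cap S$ the \emph{trace} of $w\in W$. No trace is
all of $S$. Given $w\in W$, pick $s\in S$ outside its trace, and a shortest path
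$P$ in $W$ from $w$ to a neighbour of $s$. Only the last vertex of $P$ is adjacent
to $s$, so all the subpaths in Lemma~\ref{lem:chordal}\ref{c2} contain that vertex.
Thus the traces are non-decreasing along $P$, and the last is strictly larger than
the first.

Concatenating such paths gives an infinite walk. Grouping its vertices by their
traces, we obtain disjoint connected sets $W_0,W_1,\dots$ with traces
$\tau_0\subsetneq\tau_1\subsetneq\cdots$ such that each $W_i$ touches $W_{i+1}$.
For $i\ge1$ pick $s_i\in\tau_i\setminus\tau_{i-1}$. Then $W_i$ touches $s_j$ if and
only if $j\le i$.

If $W_i$ touches $W_j$ and $W_k$, where $i<j<k$, then $W_j$ touches $W_k$, as
otherwise $W_i,W_j,\{s_j\},W_k$ form an induced $C_4$ minor. So if some $W_i$
touches infinitely many later sets, then these, the corresponding vertices $s_j$,
and $X$ form an induced $H_2$ minor. Otherwise start at $W_1$, and repeatedly pass
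to the last set touching the current one. The sets visited, the corresponding
vertices $s_j$, and $X$ form an induced $H_1$ minor.
\end{proof}

\begin{lemma}\label{lem:necessary}
Every subtree graph is chordal, satisfies \eqref{A}, and has a vertex set that is
a countable union of slender sets.
\end{lemma}

\begin{proof}
Let the subtrees $T_v\subseteq T$ represent $G$. For a connected set $X$, the union
$T_X$ of the $T_v$ with $v\in X$ is a subtree, and two connected sets touch if and
only if their subtrees meet.

Suppose that $X$ and $W$ do not touch, and let $t$ be the node of $T_W$ nearest to
$T_X$. Every subtree meeting both $T_X$ and $T_W$ contains $t$. Hence any two
connected sets that touch both $X$ and $W$ touch each other, so $G$ is chordal.
Moreover, any $w\in W$ with $t\in T_w$ is complete to $N(X)\cap N(W)$, which gives
\eqref{A}.

Now root $T$. Let $h(X)$ be the distance from the root to $T_X$, and put
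$U_n=\{v\colon h(\{v\})\le n\}$. Suppose that an induced copy of $B$ is attached to
$U_n$ by paths $P_\sigma$. Let $Y_\sigma$ be the set of vertices on the paths
$P_\tau$ with $\tau$ equal to or extending $\sigma$. This set is connected, and it
contains the non-touching sets $Y_{\sigma0}$ and $Y_{\sigma1}$. At most one of
their subtrees contains the node of $T_{Y_\sigma}$ nearest to the root, so
$h(Y_{\sigma i})>h(Y_\sigma)$ for some $i$. Hence $h(Y_\sigma)>n$ for some
$\sigma$, although $Y_\sigma$ meets $U_n$. So every $U_n$ is slender.
\end{proof}

\section{Good cliques and sides}\label{sec:sides}

Throughout this section and the next, $G$ is a connected chordal graph satisfying
\eqref{A}. We first single out the cliques that we shall use as parts. A clique $K$
is \emph{good} if every connected set $W$ avoiding $K$ has a vertex that is
complete to $K\cap N(W)$. Cliques with at most one vertex are good.

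\begin{lemma}\label{lem:good}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{g1} Subsets of good cliques are good.
\item\label{g2} A clique that is the union of two good cliques is good.
\item\label{g3} If $X$ is a connected set, the vertex $y$ does not touch $X$, and
$N(X)\subseteq N(y)$, then $N(X)$ is a good clique.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{g1}, let $K$ be good and let $W$ be a connected set avoiding
$K'\subseteq K$. If $W$ meets $K$, any vertex of $W\cap K$ is complete to $K'$.
Otherwise we use that $K$ is good. Assertion \ref{g2} follows from
Lemma~\ref{lem:chordal}\ref{c3}.

In \ref{g3}, the set $N(X)$ is a clique by Lemma~\ref{lem:chordal}\ref{c1}. A
connected set $W$ avoiding $N(X)$ either does not touch $X$, or lies in $X$ and
then does not touch $y$. Apply \eqref{A} to $X$ and $W$ in the first case, and to
$\{y\}$ and $W$ in the second.
\end{proof}

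A \emph{side} is a connected set $C$ such that $N(C)$ is a good clique. For example,
$V(G)$ is a side. We write $F(C)$ for the set of vertices of $C$ that are complete
to $N(C)$. It is non-empty because $N(C)$ is good.

An \emph{extension} of a side $C$ is a good clique $K$ that meets $C$ and satisfies
$N(C)\subseteq K\subseteq C\cup N(C)$. Every component of $C-K$ has its
neighbourhood in $K$, and is therefore again a side.

\begin{lemma}\label{lem:drop}
Let $C$ be a side and $C'$ a component of $C-F(C)$. Then $K=N(C)\cup N(C')$ is an
extension of $C$, the set $C'$ is a component of $C-K$, and
$N(C)\not\subseteq N(C')$.
\end{lemma}

\begin{proof}
As $N(C)$ is good, some vertex of $C'$ is complete to $N(C)\cap N(C')$. This vertex
is not in $F(C)$, so there is some $y\in N(C)\setminus N(C')$. Since
$N(C')\subseteq N(C)\cup F(C)$, we have $N(C')\subseteq N(y)$, so $N(C')$ is a good
clique by Lemma~\ref{lem:good}\ref{g3}. The same inclusion shows that $K$ is a
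clique, which is good by Lemma~\ref{lem:good}\ref{g2}. As $C$ is connected and
$C'\neq C$, the set $N(C')$ meets $C$. Finally, $C'$ is a component of $C-K$
because it avoids $K$ and $N(C')\subseteq K$.
\end{proof}

A \emph{descent} is a finite or infinite sequence $C_0,K_0,C_1,K_1,\dots$ in which
$C_n$ is a side, $K_n$ is an extension of $C_n$, and $C_{n+1}$ is a component of
$C_n-K_n$. A finite descent ends with an extension. A step $C_n,K_n,C_{n+1}$
obtained from Lemma~\ref{lem:drop} is a \emph{dropping step}. An index $n$ of an
infinite descent is \emph{stable} if $N(C_n)\subseteq N(C_m)$ for all $m\ge n$.
The index at which a dropping step starts is never stable.

\begin{lemma}\label{lem:limit}
An infinite descent with $\bigcap_n C_n\neq\emptyset$ has infinitely many stable
indices.
\end{lemma}

\begin{proof}
Suppose that no $n\ge n_0$ is stable. For each such $n$, pick $y_n\in N(C_n)$ that
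does not touch $C_m$ for some $m>n$. Both $y_n$ and $y_{n+1}$ lie in $K_n$, so
$W=\{y_n\colon n\ge n_0\}$ is connected. Let $X$ be a component of $\bigcap_nC_n$.
Then $W$ does not touch $X$.

Every $v\in N(X)$ lies outside some $C_m$. It therefore lies in $N(C_m)$ for all
large $m$, and is adjacent to $y_m$ for these $m$. Hence $N(X)\subseteq N(W)$, and
by \eqref{A} some $y_n$ is complete to $N(X)$. Choose $m$ such that $y_n$ does not
touch $C_m$. Then $C_m$ avoids $N(X)$, so $C_m\subseteq X$. This contradicts
$X\subseteq C_{m+1}\subsetneq C_m$.
\end{proof}

\section{Envelopes}

Let $C$ be a side and $\cB$ a bramble whose members are subsets of $C$. An
\emph{envelope} for $\cB$ in $C$ is a descent $C_0,K_0,C_1,K_1,\dots$ with $C_0=C$
such that
\begin{itemize}
\item every $C_n$ contains a member of $\cB$;
\item if the descent ends with $K_n$, then $C_n-K_n$ contains no member of $\cB$;
\item if the descent is infinite, then $\bigcap_nC_n=\emptyset$.
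\end{itemize}
Since any two members touch, no component of $C_n-K_n$ other than $C_{n+1}$
contains a member.

\begin{thm}\label{thm:envelope}
Every bramble in a side $C$ has an envelope in $C$.
\end{thm}

\begin{proof}
Let $\cB$ be the bramble. If the descent we construct is infinite, all but at most
one of its steps will be dropping steps. Its intersection is then empty by
Lemma~\ref{lem:limit}.

\smallskip
\textbf{Case 1: some good clique $Q$ meets every member.}
Suppose that $C_n$ has been defined and contains a member, so that it meets $Q$. If
$Q\cap C_n\subseteq F(C_n)$, we end the descent with the extension
$K_n=N(C_n)\cup(Q\cap C_n)$. Otherwise let $C'$ be a component of $C_n-F(C_n)$ that
meets $Q$, and put $K_n=N(C_n)\cup N(C')$. As $Q\subseteq C'\cup N(C')$, every
member contained in $C_n-K_n$ lies in $C'$. If there is such a member, we continue
with $C_{n+1}=C'$, which is a dropping step. If not, we stop.

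\smallskip
\textbf{Case 2: every good clique avoids some member.}
Let $L$ be the set of vertices that touch every member.

\begin{clm}\label{clm:L}
$L$ is a clique.
\end{clm}

Suppose that $x,y\in L$ are distinct and non-adjacent, and let $X$ be the component
of $G-(\{y\}\cup N(y))$ containing $x$. By Lemma~\ref{lem:good}\ref{g3}, the set
$N(X)$ is a good clique, so some member avoids it. This member either lies in $X$
and does not touch $y$, or does not touch $X$ and hence not $x$. Both are
impossible.

\begin{clm}\label{clm:step}
If a side $Z$ contains a member and $N(Z)\not\subseteq L$, then some component of
$Z-F(Z)$ contains a member.
\end{clm}

Take $y\in N(Z)\setminus L$ and a member that does not touch $y$. This member
avoids $N(Z)\cup F(Z)$ and touches $Z$, so it lies in $Z-F(Z)$, as claimed.

Starting from $C$, we use Claim~\ref{clm:step} to make dropping steps for as long
as $N(C_n)\not\subseteq L$. If this goes on forever, we are done. So suppose that
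we reach a side $C_k$ with $N(C_k)\subseteq L$. Every vertex of $L$ touches $C_k$,
so Claim~\ref{clm:L} gives $L\subseteq N(C_k)\cup F(C_k)$.

\begin{clm}\label{clm:W}
There are an extension $K$ of $C_k$ and a connected set $W$ such that $W$ avoids
$L$, meets $K$, and touches every side $Z\subseteq C_k-K$ that contains a member.
\end{clm}

Suppose first that $L$ is good. Let $W$ be a component of $G-L$ that contains a
member. Then $L\subseteq N(W)$, so some $w\in W$ is complete to $L$. As $W$ touches
$C_k$ and avoids $N(C_k)$, it lies in $C_k$. Thus $K=L\cup\{w\}$ is an extension of
$C_k$. Since $W$ contains a member, it touches every set that contains one.

Suppose now that $L$ is not good. Let $W$ be a connected set avoiding $L$ that has
no vertex complete to $L'=L\cap N(W)$. Then $L'$ is not good, so it is contained in
no good clique. In particular $L'\not\subseteq N(C_k)$. Hence $W$ touches $C_k$,
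and as it avoids $N(C_k)$, it lies in $C_k$. If $W$ lay in a component $C'$ of
$C_k-F(C_k)$, we would have $L'\subseteq N(C')$, because $L$ avoids $C'$. But
$N(C')$ is good by Lemma~\ref{lem:drop}. So there is some $w\in W\cap F(C_k)$, and
$K=N(C_k)\cup\{w\}$ is an extension of $C_k$. If $Z$ is a side containing a member,
then $L'\subseteq Z\cup N(Z)$ and $L'\not\subseteq N(Z)$. So $L'$ meets $Z$, and
$W$ touches $Z$. This proves Claim~\ref{clm:W}.

\smallskip
Put $K_k=K$. Some member avoids the good clique $K$. It touches $C_k$ and avoids
$N(C_k)$, so it lies in a component of $C_k-K$, which we take as $C_{k+1}$.

Consider any side $Z\subseteq C_{k+1}$ that contains a member. The connected set
$W$ touches $Z$ and has a vertex outside $Z$, namely in $K$. Hence $W$ meets
$N(Z)$, and so $N(Z)\not\subseteq L$. By Claim~\ref{clm:step} we can therefore
continue from $C_{k+1}$ with dropping steps forever.
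\end{proof}

\section{From slender sets to tree-decompositions}\label{sec:main}

Let $G$ still be connected and chordal and satisfy \eqref{A}. For sides $Z$ and
$C$, write $Z\preceq C$ if $Z\subseteq C$ and $N(C)\subseteq N(Z)$. This relation
is a partial order.

Given $U\subseteq V(G)$, we define a decreasing sequence of sets of sides. Let
$\cR_0$ consist of the sides that meet $U$. Let $\cR_{\alpha+1}$ consist of those
$C\in\cR_\alpha$ for which there are non-touching $Z_0,Z_1\in\cR_\alpha$ with
$Z_0,Z_1\preceq C$. At limit ordinals take intersections.

\begin{lemma}\label{lem:rank}
If $U$ is slender, then $\cR_\alpha=\emptyset$ for some ordinal $\alpha$.
\end{lemma}

\begin{proof}
Otherwise $\cR_\alpha=\cR_{\alpha+1}=:\cR$ is non-empty for some $\alpha$. Pick
$C_\emptyset\in\cR$. Given $C_\sigma\in\cR$, choose $Z_\sigma\in\cR$ with
$Z_\sigma\preceq C_\sigma$ and $Z_\sigma\neq C_\sigma$. As $C_\sigma$ is connected,
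there is a vertex $v_\sigma\in C_\sigma\cap N(Z_\sigma)$. Then choose non-touching
$C_{\sigma0},C_{\sigma1}\in\cR$ with $C_{\sigma0},C_{\sigma1}\preceq Z_\sigma$.

If $\tau$ properly extends $\sigma$, then $v_\sigma$ and $v_\tau$ are distinct
vertices of the clique $N(Z_\tau)$, and hence adjacent. If $\sigma$ and $\tau$ are
incomparable, then $C_\sigma$ and $C_\tau$ do not touch. So the vertices $v_\sigma$
induce a copy of $B$, and any choice of $v_\sigma$--$U$ paths
$P_\sigma\subseteq G[C_\sigma]$ attaches it to $U$, a contradiction.
\end{proof}

Hence, if $U$ is slender, every side $C$ meeting $U$ has a \emph{$U$-rank}, the
ordinal $\alpha$ with $C\in\cR_\alpha\setminus\cR_{\alpha+1}$. For this $\alpha$
put
\[
\cB_U(C)=\{Z\in\cR_\alpha\colon Z\preceq C\}.
\]
This family contains $C$, and it is a bramble because $C\notin\cR_{\alpha+1}$.

\begin{thm}\label{thm:construct}
Let $G$ be a connected chordal graph satisfying \eqref{A}, and suppose that
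$V(G)=\bigcup_{i\in\NN}U_i$ with every $U_i$ slender. Then $G$ has a
tree-decomposition into cliques, indexed by a rooted tree, such that the root part
is non-empty and no part is contained in the part of its parent.
\end{thm}

\begin{proof}
For a side $C$, let $i(C)$ be the least $i$ such that $C$ meets $U_i$, and put
$\cB(C)=\cB_{U_{i(C)}}(C)$.

We recursively construct a rooted tree $T$ whose nodes are sides. Every node $C$
receives an extension $K_C$, and its children are the components of $C-K_C$. Some
nodes are declared \emph{fresh}, starting with the root $V(G)$. Given a fresh node
$C$, choose an envelope $C_0,K_0,C_1,K_1,\dots$ for $\cB(C)$ in $C$ by
Theorem~\ref{thm:envelope}. Put $K_{C_n}=K_n$ for all $n$, and declare every child
of $C_n$ other than $C_{n+1}$ fresh. None of these new fresh nodes contains a
member of $\cB(C)$.

\begin{clm}\label{clm:cover}
Every vertex lies in $C\cap K_C$ for some node $C$.
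\end{clm}

Suppose that the vertex $x$ does not. Then $T$ has a ray $C_0C_1\dots$ starting at
the root with $x\in C_n$ for all $n$. Together with its extensions, this ray is an
infinite descent. Infinite envelopes have empty intersection, so infinitely many
$C_n$ are fresh. By Lemma~\ref{lem:limit}, infinitely many $n$ are stable.

Let $n$ be stable, and let $k\le n$ be largest such that $C_k$ is fresh. Then $C_n$
contains some $Z\in\cB(C_k)$, and $N(C_k)\subseteq N(Z)$. Thus every vertex of
$N(C_k)$ has a neighbour in $C_n$, and so lies in $N(C_m)$ for $k\le m\le n$. As
$n$ is stable, so is $k$. It follows that there are indices $k_0<k_1<\cdots$ that
are stable and have $C_{k_j}$ fresh.

The numbers $i(C_n)$ are non-decreasing, and bounded because $x\in C_n$. So we may
assume that all the $i(C_{k_j})$ have the same value $i$. By stability,
$C_{k_{j+1}}\preceq C_{k_j}$. On the other hand, $C_{k_{j+1}}$ is contained in the
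first fresh node after $C_{k_j}$ on our ray, and hence is not a member of
$\cB(C_{k_j})$. Therefore its $U_i$-rank is smaller than that of $C_{k_j}$. This
gives an infinite decreasing sequence of ordinals, and the claim follows.

\smallskip
The nodes containing a given vertex $v$ form a path from the root, ending at the
node $C_v$ provided by Claim~\ref{clm:cover}. For any other node $C$, we have
$v\in K_C$ if and only if $v\in N(C)$. In that case $v$ also lies in the extension
of the parent of $C$. Hence the nodes $C$ with $v\in K_C$ form a subtree with least
node $C_v$.

Let $vw$ be an edge, where $C_v$ is no farther from the root than $C_w$. Then $v$
and $w$ lie in the same nodes up to and including $C_v$. So either $C_v=C_w$ or
$v\in N(C_w)$, and in both cases $v,w\in K_{C_w}$. Thus $(K_C\colon C\in T)$ is a
tree-decomposition into cliques. The remaining assertions hold because $K_C$ meets
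$C$, whereas the extension of the parent of $C$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(\ref{m1})\Rightarrow(\ref{m2})\Rightarrow(\ref{m3})$ are clear,
and $(\ref{m3})\Rightarrow(\ref{m4})$ follows from Lemmas~\ref{lem:necessary}
and~\ref{lem:A}.

For $(\ref{m4})\Rightarrow(\ref{m1})$ we may assume that $G$ is connected. Indeed,
(\ref{m4}) passes to the components, and their decomposition trees can be joined
into one tree. By Lemma~\ref{lem:A} there is a tree-decomposition
$(V_t\colon t\in T)$ as in Theorem~\ref{thm:construct}. For every node $t$ that has
a child $t'$ with $V_t\subseteq V_{t'}$, select one such edge $tt'$. The selected
edges partition $V(T)$ into paths and rays, possibly trivial, that lead away from
the root and along which the parts strictly increase. Contract each such path or
ray $R$ to a node with part $V_R=\bigcup_{t\in R}V_t$. The result is again a
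tree-decomposition into cliques.

Let $t_0$ be the first node of $R$, and pick $x\in V_{t_0}$ that does not lie in
the part of its parent, if there is one. Then $T_x$ consists of $t_0$ and some of
its descendants. So $x$ lies in no new part other than $V_R$ and the parts of the
descendants of $R$, which shows that the new parts are distinct.

Suppose that some $v\notin V_R$ is complete to $V_R$. Then $T_v$ avoids $R$ and
meets $T_x$. Hence it lies in a component of $T-R$ that is joined to $R$ by an edge
$tt'$, where $t'$ is a child of $t\in R$. For every $u\in V_R$, the subtree $T_u$
meets both $R$ and $T_v$, and so contains $t$ and $t'$. Thus
$V_t=V_R\subseteq V_{t'}$. The equality shows that $t$ is the last node of $R$,
while the inclusion shows that an edge from $t$ to a child was selected. This
contradiction proves that every $V_R$ is a maximal clique.
\end{proof}

\section{Prime decompositions}\label{sec:prime}

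Now let $G$ be an arbitrary graph, and note that $G\subseteq G^*$. The following
facts are of a standard kind in the theory of simplicial decompositions,
cf.~\cite{DiestelBook}. We include their proofs.

\begin{lemma}\label{lem:star}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{s1} $G^*$ is chordal.
\item\label{s2} If $x,y$ are distinct and non-adjacent in $G^*$, then their common
neighbours in $G^*$ form a clique of $G$.
\item\label{s3} Every maximal clique of $G^*$ induces a prime subgraph of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a clique $S$ of $G$ separates $x$ from $y$ in $G$, then it does so in $G^*$,
since no edge of $G^*$ joins different components of $G-S$. Hence $S$ contains all
common neighbours of $x$ and $y$ in $G^*$, which gives \ref{s2}. Also, $S$ meets
both $x$--$y$ paths on any cycle of $G^*$ through $x$ and $y$. The cycle then has a
chord, which gives \ref{s1}.

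For \ref{s3}, let $K$ be a maximal clique of $G^*$. We first show that every
induced path $P$ of $G$ with both ends in $K$ lies in $K$. Suppose that
$z\in P\setminus K$. By maximality, some clique $S$ of $G$ separates $z$ from some
$u\in K$. Each end of $P$ lies in $S$ or in the component of $G-S$ containing $u$.
So $P$ meets $S$ on both sides of $z$, and is not induced, a contradiction.

Now let $S\subseteq K$ be a clique of $G$ and let $x,y\in K\setminus S$. These
vertices are simplicially close, so they are joined by an induced path in $G-S$.
This path lies in $K$. Hence $S$ does not separate $x$ from $y$ in $G[K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
The equivalence $(\ref{p2})\Leftrightarrow(\ref{p3})$ is Theorem~\ref{thm:main}
combined with Lemma~\ref{lem:star}\ref{s1}.

For $(\ref{p1})\Rightarrow(\ref{p2})$, let $(V_t\colon t\in T)$ be a prime
decomposition. We show that its subtrees $T_v$ represent $G^*$. If $x,y\in V_t$ and
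a clique $S$ separates them in $G$, then $S\cap V_t$ separates them in the prime
graph $G[V_t]$, which is impossible. If $T_x$ and $T_y$ are disjoint, then the
adhesion set of any edge on the $T_x$--$T_y$ path in $T$ is a clique that avoids
$x$ and $y$ and separates them.

For $(\ref{p2})\Rightarrow(\ref{p1})$, Theorem~\ref{thm:main} gives a
tree-decomposition of $G^*$ into distinct maximal cliques. It is also a
tree-decomposition of $G$. No part contains another, and all parts induce prime
subgraphs by Lemma~\ref{lem:star}\ref{s3}. For any two parts $V_t\neq V_{t'}$ there
are $x\in V_t\setminus V_{t'}$ and $y\in V_{t'}\setminus V_t$ that are non-adjacent
in $G^*$. By Lemma~\ref{lem:star}\ref{s2}, the set $V_t\cap V_{t'}$ is a clique
of~$G$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Graphs for which the countable obstructions suffice}

\begin{cor}\label{cor:B}
Let $G$ be a graph that is countable or has no induced subgraph isomorphic to $B$.
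\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is a subtree graph if and only if none of $C_4$, $H_1$, $H_2$ is an
induced minor of $G$.
\item $G$ has a prime decomposition if and only if neither $H_1$ nor $H_2$ is an
induced minor of $G^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Finite sets are slender, since the paths $P_\sigma$ for an infinite set of pairwise
incomparable $\sigma$ are disjoint. This settles the countable case. If $G$ has no
induced copy of $B$, then $V(G)$ itself is slender in $G$. It is also slender in
$G^*$, because every induced copy of $B$ in $G^*$ is one in $G$. Indeed, any two
adjacent vertices of $B$ have two non-adjacent common neighbours, so they are
adjacent in $G$ by Lemma~\ref{lem:star}\ref{s2}. Now apply Theorems~\ref{thm:main}
and~\ref{thm:prime}.
\end{proof}

For countable graphs, this is a version of Diestel's theorems. The other case
contains Halin's theorem.

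\begin{cor}[Halin \cite{Halin64}]
Every graph $G$ without an infinite clique has a prime decomposition.
\end{cor}

\begin{proof}
As $B$ has an infinite clique, it suffices by Corollary~\ref{cor:B} and
Lemma~\ref{lem:A} to verify \eqref{A} for the chordal graph $G^*$. Let $X,W$ be
non-touching connected sets of $G^*$, and let $S$ be the clique $N(X)\cap N(W)$ of
$G^*$. By Lemma~\ref{lem:chordal}\ref{c3}, any two vertices of $S$ have a common
neighbour in $X$ and one in $W$. So they are adjacent in $G$ by
Lemma~\ref{lem:star}\ref{s2}. Hence $S$ is finite, and
Lemma~\ref{lem:chordal}\ref{c3} gives a vertex of $W$ that is complete to it.
\end{proof}

\subsection{A counterexample}
Trees with tops are a familiar source of uncountable obstructions, see for instance
\cite{DiestelBook,KKP}. The counting argument below is the one used for them in
\cite{KKP}.

\begin{exmp}\label{ex:tops}
There is a chordal graph of order $\aleph_1$ that is not a subtree graph, although
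all its countable induced minors are.
\end{exmp}

\begin{proof}
Extend the order of the binary tree by placing a new element, a \emph{top}, above
each of $\aleph_1$ of its branches. Let $G$ be the comparability graph of this
order.

The predecessors of any element form a well-ordered chain. Hence every connected
set $W$ has a least element, and this element is adjacent to all other vertices of
$W\cup N(W)$. So $G$ is chordal and satisfies \eqref{A}. By Lemma~\ref{lem:A}, none
of $C_4$, $H_1$, $H_2$ is an induced minor of $G$, or of any induced minor of $G$.
By Corollary~\ref{cor:B}, all countable induced minors of $G$ are subtree graphs.

If $V(G)$ is a countable union of sets, then one of them, $U$ say, contains
uncountably many tops. Call a node of the binary tree \emph{rich} if uncountably
many tops in $U$ lie above it. The root is rich. Above every rich node there are
two incomparable rich nodes. For otherwise the rich nodes above it would lie on one
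branch, and all but at most one of the tops in $U$ above it would lie above one of
the countably many nodes that are not rich.

So some rich nodes $v_\sigma$ induce a copy of $B$. Joining each $v_\sigma$ by an
edge to a top in $U$ above it attaches this copy to $U$. Thus $U$ is not slender,
and $G$ is not a subtree graph by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
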